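\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts}

\newcommand{\D}{{\mathbb D}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{prop}[theo]{{\sc Proposition}}
\numberwithin{equation}{section}

\begin{document}

\title{Determinantal Structure of Zeros of\\ $SU(1,1)$ Random Analytic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the correlations between zeros of the $SU(1,1)$ random analytic function, with covariance $(1-z\overline w)^{-L}$, in the whole range $0<L\le 1$. By a theorem of Peres and Vir\'ag the zeros are determinantal for $L=1$, and it is known that they are not determinantal for any other $L$. We prove that the determinantal structure nevertheless persists for $L<1$ if the zeros are observed together with a second point process $X$, an explicit boson (permanental) gas of density $1-L$. Given $X$, the zeros form a determinantal process, whose kernel is the reproducing kernel of the space of Bergman functions vanishing on $X$. It follows that every correlation function of the zeros is the mean of a determinant, that the number of zeros in a set is conditionally a sum of independent Bernoulli variables, and that the zero set can be realized as a subset of the Peres--Vir\'ag process. We obtain a similar representation for all Gaussian power series whose inverse variances form a Bernstein sequence, including the series associated with the Dirichlet space. In an appendix we show that the restriction $L\le 1$ cannot be removed.
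\end{abstract}

\section{Introduction}

This paper concerns exact formulae for the correlations between zeros of Gaussian analytic functions in the unit disk $\D$. Such correlations entered physics through the theory of quantum chaos (see Bogomolny, Bohigas, and Leboeuf \cite{BBL}, Hannay \cite{H}, and Leboeuf \cite{Le}), and they are universal in complex geometry (see Bleher, Shiffman, and Zelditch \cite{BSZ}). The ensemble attached to the group $SU(1,1)$ is
\begin{equation}\label{psi}
\psi(z)=\sum_{m=0}^\infty \sqrt{c_m}\,a_mz^m,\qquad c_m=\frac{L(L+1)\dots(L+m-1)}{m!},
\end{equation}
where $L>0$ and the $a_m$ are independent standard complex Gaussian variables. Its covariance is $(1-z\overline w)^{-L}$. Its zero set $Z$ is invariant in law under $SU(1,1)$ and has density $L$ with respect to the invariant measure
\begin{equation}\label{mu}
d\mu=\frac{dA}{(1-|z|^2)^2},\qquad dA=\frac{dx\,dy}{\pi}.
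\end{equation}
Up to a nonrandom factor, these are the only Gaussian analytic functions in $\D$ with an invariant zero set of positive density (see \cite{ST}, \cite{HKPV}).

Bleher and Ridzal \cite{BR} expressed the correlation functions of $Z$ as Gaussian integrals of Kac--Rice type, and they computed the two-point function in closed form. In random matrix theory one has much more: the correlation functions are minors of a single kernel, and this gives control of the whole process. Peres and Vir\'ag \cite{PV} discovered that the same is true of (\ref{psi}) when $L=1$. In this case
\begin{equation}\label{PV}
K_n(z_1,\dots,z_n)=\det\big(\Pi(z_i,z_j)\big)_{i,j=1}^n,\qquad \Pi(z,w)=\frac1{(1-z\overline w)^2},
\end{equation}
where $K_n$ is the $n$-point correlation function with respect to $dA$, and $\Pi$ is the reproducing kernel of the Bergman space $A^2$ of analytic functions in $L^2(\D,dA)$.

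This example has remained isolated (cf. \cite{So}). For $L\ne1$ distant zeros are positively correlated \cite{PV}, which rules out a determinantal formula with a Hermitian kernel. Abreu \cite{Ab} recently proved that, apart from degenerate cases, zero-free factors, and changes of variable, no other Gaussian analytic function has zeros that are determinantal with a Hermitian kernel. Krishnapur \cite{K} and Fang, Guo, Hou, and Zhou \cite{FGHZ} realized further determinantal processes as zeros of random analytic functions, but these functions are not Gaussian. For $L\ne 1$, the results on the variance \cite{Bu}, on limit laws \cite{BN}, and on the hole probability \cite{BNPS} were obtained without any exact structure of this kind.

We show that an exact structure exists for all $0<L\le1$. Given $\psi$, let $X$ be the Poisson process in $\D$ with intensity
\begin{equation}\label{X}
(1-L)\,|\psi(z)|^2\,(1-|z|^2)^{L}\,d\mu(z).
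\end{equation}
After averaging over $\psi$, this is a boson process in the sense of Macchi \cite{Ma}, of density $1-L$. Our main result, Theorem \ref{main}, states that {\it conditionally on $X$, the zeros of $\psi$ form a determinantal process whose kernel $\Pi_X$ is the reproducing kernel of the space of all functions in $A^2$ that vanish on $X$.} In particular,
\begin{equation}\label{intro}
K_n(z_1,\dots,z_n)=E\det\big(\Pi_X(z_i,z_j)\big)_{i,j=1}^n,\qquad 0<L\le1 .
\end{equation}
In physical terms, the Peres--Vir\'ag process is a system of fermions that fills a lowest Landau level, with density $1$. Each boson removes one state from the level, and the zeros fill the remaining states, which have density $L$. One consequence, which does not mention $X$, is that for $L<1$ the zeros can be coupled with those for $L=1$ so as to form a {\it subset} of the latter.

The proof has two parts. First we observe that, for a suitable approximation of $\psi$, the Gaussian density relative to the case $L=1$ cancels the exponential factor in the Poisson law of $X$. What remains is a polynomial weight, which can be handled by the computation of \cite{PV}. In the limit the law of $\psi$ becomes singular to the one for $L=1$, the number of bosons becomes infinite, and bosons that escape to the unit circle could leave a trace in the kernel. The second part of the proof excludes this by counting states with the help of the $SU(1,1)$ symmetry. The earlier ideas that we use are credited where they occur.

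The paper is organized as follows. In Section \ref{S:basic} we collect the facts on determinantal processes that we need, solve the ensembles with finitely many bosons, and prove the inequality that counts states. In Subsection \ref{SS:main} we prove the main theorem. In Subsection \ref{SS:corr} we derive its consequences for the correlation functions and for the number of zeros in a set, and we prove the existence of the coupling. Subsection \ref{SS:other} treats a class of ensembles without symmetry. Our theorem does not cover $L>1$, and in particular the integers $L\ge2$ considered in \cite{BR}. The appendix shows that for these values no representation of the same kind exists, even with weighted Bergman spaces.

\section{Basic Statistical Properties}\label{S:basic}

\subsection{Determinantal Processes in the Bergman Space}

All correlation functions are taken with respect to $dA$, so they are $\pi^n$ times those of \cite{BR}. For a kernel $Q$ and a tuple $\mathbf z=(z_1,\dots,z_n)$ we write $Q[\mathbf z]$ for the matrix $(Q(z_i,z_j))_{i,j}$. We put $\pi_w=\Pi(\cdot,w)$, so that $f(w)=\langle f,\pi_w\rangle$ for $f\in A^2$. Note that $\Pi(z,z)\,dA=d\mu$.

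For a set $Y\subset\D$ define
\begin{equation}\label{PiY}
A^2(Y)=\{f\in A^2:\ f=0 \mbox{ on } Y\},\qquad \Pi_Y(z,w)=\langle P_Y\pi_w,\pi_z\rangle,
\end{equation}
where $P_Y$ is the orthogonal projection onto $A^2(Y)$. If $Y$ is finite, with distinct points $\mathbf y=(y_1,\dots,y_k)$, then $\Pi_Y$ is a Schur complement, and
\begin{equation}\label{schur}
\det \Pi_Y[\mathbf z]=\frac{\det\Pi[\mathbf y,\mathbf z]}{\det\Pi[\mathbf y]}.
\end{equation}
For any $Y$, the projections $P_{Y\cap\{|z|\le R\}}$ decrease and converge strongly to $P_Y$ as $R\uparrow 1$. In particular, $\Pi_Y$ is a measurable function of a locally finite configuration $Y$.

Let ${\cal K}$ be the set of all kernels
\begin{equation}\label{calK}
Q(z,w)=\langle T\pi_w,\pi_z\rangle,\qquad T:A^2\to A^2,\quad 0\le T\le I .
\end{equation}
With the weak operator topology, ${\cal K}$ is a compact metrizable space, and convergence in ${\cal K}$ implies pointwise convergence of the kernels. For $Q\in{\cal K}$ we have $0\le Q[\mathbf z]\le\Pi[\mathbf z]$ as matrices, hence
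\begin{equation}\label{had}
0\le\det Q[\mathbf z]\le\det\Pi[\mathbf z]\le\prod_{j=1}^n\Pi(z_j,z_j).
\end{equation}
We will use three known facts.

(i) For every $Q\in{\cal K}$ there is a unique law of a point process with correlation functions $\det Q[\mathbf z]$, the determinantal process with kernel $Q$ (see \cite[Chapter 4]{HKPV}). If $\chi:\D\to[0,1)$ is continuous and compactly supported, then the points $\zeta$ of this process satisfy
\begin{equation}\label{G}
E\prod_\zeta\big(1-\chi(\zeta)\big)=G(Q,\chi)\equiv\sum_{n=0}^\infty\frac{(-1)^n}{n!}\int_{\D^n}\det Q[\mathbf z]\prod_{j=1}^n\chi(z_j)\,dA(z_j).
\end{equation}
By (\ref{had}), the $n$-th term is at most $(\int\chi\,d\mu)^n/n!$ in absolute value, so $G(\cdot,\chi)$ is continuous on ${\cal K}$. The law of any point process is determined by the left side of (\ref{G}) for countably many $\chi$.

(ii) The number of points in a relatively compact Borel set $U$ is distributed as a sum of independent Bernoulli variables, whose means are the eigenvalues of the operator with kernel $Q$ on $L^2(U,dA)$ (see \cite[Theorem 4.5.3]{HKPV}).

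(iii) If two locally trace class positive contractions satisfy $Q_1\le Q_2$, then the determinantal process of $Q_1$ is stochastically dominated by that of $Q_2$ (Goldman \cite{Go}, Lyons \cite[Section 3]{Ly}). This means that every bounded measurable increasing function of the configuration has a smaller or equal mean under the first process. By Strassen's theorem \cite{St}, stochastic domination is equivalent to the existence of a coupling in which the first configuration is contained in the second.

Finally, the density of zeros of a series $\sum\sqrt{c_m}\,a_mz^m$ with $c_0>0$ is given by the Edelman--Kostlan formula (see \cite[Section 2.4]{HKPV}),
\begin{equation}\label{EK}
K_1(z)=\frac{\partial^2}{\partial z\,\partial\overline z}\,\log\sum_{m=0}^\infty c_m|z|^{2m}.
\end{equation}
For the ensemble (\ref{psi}) it equals $L\,\Pi(z,z)$.

\subsection{Ensembles with Finitely Many Bosons}

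Let $h(z)=\sum h_mz^m$ be the function (\ref{psi}) with $L=1$, and let ${\bf P}$ be its law. Its covariance is the Szeg\H o kernel $S(z,w)=(1-z\overline w)^{-1}$. By Wick's formula, $E\prod_i|h(x_i)|^2=\per S[\mathbf x]$. For a finite set $X$ of distinct points $\mathbf x=(x_1,\dots,x_k)$ we can therefore define a probability measure
\begin{equation}\label{PX}
d{\bf P}^X=\frac{|h(x_1)|^2\cdots|h(x_k)|^2}{\per S[\mathbf x]}\,d{\bf P}.
\end{equation}

\begin{prop}\label{tilt}
Under ${\bf P}^X$ the zeros of $h$ form the determinantal process with kernel $\Pi_X$.
\end{prop}

{\it Remark.} The process with kernel $\Pi_X$ is the reduced Palm measure of the Peres--Vir\'ag process at $X$ (see \cite{ShT}). The proof below is the computation of \cite[Section 3]{PV} with $k$ additional points. Closely related descriptions of these Palm measures are due to Holroyd and Soo \cite{HS} and to Bufetov and Qiu \cite{BQ}.

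{\it Proof.} By the Kac--Rice formula with weights (\cite[Theorem 6.4]{AW}, extended to the unbounded weight (\ref{PX}) by monotone convergence), the correlation function of the zeros under ${\bf P}^X$ at distinct points $z_1,\dots,z_n$ is
\begin{equation}\label{KR}
K_n^X(\mathbf z)=\frac{E\Big(\prod_i|h(x_i)|^2\prod_j|h'(z_j)|^2\ \Big|\ h(z_1)=\dots=h(z_n)=0\Big)}{\per S[\mathbf x]\,\det S[\mathbf z]} .
\end{equation}
Let
\[
B(z)=\prod_{j=1}^n\frac{z-z_j}{1-\overline{z_j}z}.
\]
Multiplication by $B$ is an isometry of the Hardy space onto its subspace of functions vanishing at $z_1,\dots,z_n$. Hence the conditional law of $h$ in (\ref{KR}) is the unconditional law of $Bh$, and the numerator equals
\begin{equation}\label{num}
\prod_i|B(x_i)|^2\,\prod_j|B'(z_j)|^2\,\per S[\mathbf x,\mathbf z].
\end{equation}
Cauchy's determinant formula,
\[
\det S[\mathbf u]=\prod_i\frac1{1-|u_i|^2}\prod_{i<j}\left|\frac{u_i-u_j}{1-u_i\overline{u_j}}\right|^2,
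\]
gives that
\[
\prod_j|B'(z_j)|=\det S[\mathbf z],\qquad
\det S[\mathbf x,\mathbf z]=\det S[\mathbf x]\,\det S[\mathbf z]\,\prod_i|B(x_i)|^2 .
\]
We substitute these into (\ref{num}) and apply Borchardt's identity, $\per S[\mathbf u]\det S[\mathbf u]=\det\Pi[\mathbf u]$ (see \cite[Section 3]{PV}). The result is
\[
K_n^X(\mathbf z)=\frac{\per S[\mathbf x,\mathbf z]\,\det S[\mathbf x,\mathbf z]}{\per S[\mathbf x]\,\det S[\mathbf x]}
=\frac{\det\Pi[\mathbf x,\mathbf z]}{\det\Pi[\mathbf x]} .
\]
By (\ref{schur}) this is $\det\Pi_X[\mathbf z]$, which proves Proposition \ref{tilt}.

\medskip
We next exhibit Gaussian ensembles which are mixtures of the measures ${\bf P}^X$. Let $v\ge0$ be a bounded measurable function on $[0,1]$ that vanishes near $t=1$. Define
\begin{equation}\label{psiv}
\psi_v(z)=\sum_{m=0}^\infty\sqrt{c_m(v)}\,a_mz^m,\qquad \frac1{c_m(v)}=1+\int_0^1(1-t^m)\,v(t)\,dt .
\end{equation}
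Observe that $c_0(v)=1$ and $0<c_m(v)\le1$. Given $\psi_v$, let $X_v$ be the Poisson process with intensity $|\psi_v(z)|^2v(|z|^2)\,dA(z)$. It has finitely many points, and they are distinct.

\begin{prop}\label{finite}
Conditionally on $X_v$, the zeros of $\psi_v$ form the determinantal process with kernel $\Pi_{X_v}$.
\end{prop}

{\it Proof.} Put
\[
M=1+\int_0^1v\,dt,\qquad \phi=\sqrt M\,\psi_v,\qquad W(z)=\frac{v(|z|^2)}M,\qquad \tau_m=\frac1M\int_0^1t^mv(t)\,dt .
\]
Then $\phi$ has the same zeros as $\psi_v$, and $X_v$ has conditional intensity $|\phi|^2W\,dA$. By (\ref{psiv}), the $m$-th coefficient of $\phi$ has variance $(1-\tau_m)^{-1}$. We have $\tau_m\le\tau_0<1$ and $\sum\tau_m<\infty$, so that $C=\prod(1-\tau_m)>0$. The law of $\phi$ therefore has the density
\begin{equation}\label{dens}
\prod_{m=0}^\infty(1-\tau_m)\,e^{\tau_m|h_m|^2}=C\exp\Big(\int_\D|h|^2W\,dA\Big)
\end{equation}
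with respect to ${\bf P}$. On the other hand, for any measurable $F\ge0$ the Poisson law gives that
\[
E\big(F(\phi,X_v)\,\big|\,\phi\big)=\exp\Big(-\int_\D|\phi|^2W\,dA\Big)\sum_{k=0}^\infty\frac1{k!}\int_{\D^k}F(\phi,X)\prod_{i=1}^k|\phi(x_i)|^2W(x_i)\,dA(x_i),
\]
where $X=\{x_1,\dots,x_k\}$. When we integrate this against (\ref{dens}), the two exponentials cancel, and we obtain
\begin{equation}\label{joint}
EF(\phi,X_v)=C\sum_{k=0}^\infty\frac1{k!}\int_{\D^k}\Big(\int F(h,X)\,d{\bf P}^X(h)\Big)\per S[\mathbf x]\prod_{i=1}^kW(x_i)\,dA(x_i).
\end{equation}
Thus the conditional law of $\phi$ given $X_v=X$ is ${\bf P}^X$. An application of Proposition \ref{tilt} completes the proof.

\subsection{The $SU(1,1)$ Symmetry and the Number of States}

For $\gamma\in SU(1,1)$, acting on $\D$ by M\"obius transformations, the function $(\gamma')^{L/2}\,\psi\circ\gamma$ has the same law as $\psi$ (see \cite{BR}, \cite{PV}). Hence the field $|\psi(z)|^2(1-|z|^2)^L$, whose mean is $1$, is invariant in law. It follows that the process $X$ defined by (\ref{X}) is invariant and has intensity $(1-L)\,d\mu$.

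The next proposition says that an invariant process of density $\kappa$ removes from $A^2$ a density at least $\kappa$ of states, unless it removes all of them.

\begin{prop}\label{states}
Let $X$ be an $SU(1,1)$-invariant simple point process in $\D$ with intensity $\kappa\,d\mu$, $\kappa<\infty$. Assume that $A^2(X)\ne\{0\}$ almost surely. Then
\begin{equation}\label{ineq}
E\,\Pi_X(z,z)\le(1-\kappa)\,\Pi(z,z),\qquad z\in\D.
\end{equation}
\end{prop}

{\it Remark.} This is a count of von Neumann dimension. For an orbit of a Fuchsian group, Jones \cite{J} makes such a count by means of an invariant ordering of the orbit. We use a random ordering instead, together with the mass transport principle of Benjamini and Schramm \cite{BS}.

{\it Proof. An orthonormal system.} Attach to the points $x\in X$ independent labels $u_x$, uniform in $[0,1]$. They are almost surely distinct. Let
\[
Y_x=\{y\in X:\ u_y<u_x\},\qquad M_x=A^2(Y_x),\qquad M_x'=A^2(Y_x\cup\{x\}).
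\]
The space $M_x'$ is the kernel of evaluation at $x$ on $M_x$, and this functional is not zero. Indeed, take a nonzero $g\in A^2(X)$ and let $p$ be the order of its zero at $x$. Then $g(z)/(z-x)^p$ belongs to $A^2$, vanishes on $X\setminus\{x\}$, and does not vanish at $x$. Thus $M_x\ominus M_x'$ is spanned by a unit vector $e_x$, and
\begin{equation}\label{ex}
|e_x(z)|^2=\Pi_{Y_x}(z,z)-\Pi_{Y_x\cup\{x\}}(z,z).
\end{equation}
If $u_x<u_y$, then $e_y\in M_y\subset M_x'$, so that $e_y\perp e_x$. Also, $A^2(X)\subset M_x'$ for every $x$. The vectors $e_x$ are therefore orthonormal and orthogonal to $A^2(X)$. Bessel's inequality for the vector $\pi_z$ gives that
\begin{equation}\label{bessel}
\Pi_X(z,z)+\sum_{x\in X}|e_x(z)|^2\le\Pi(z,z).
\end{equation}

{\it Mass transport.} Define a measure $\Theta$ on $\D\times\D$ by
\[
\Theta(U\times V)=E\sum_{x\in X\cap U}\int_V|e_x|^2\,dA .
\]
Since $\|e_x\|=1$, we have $\Theta(U\times\D)=\kappa\mu(U)$. The map $f\mapsto\gamma'\cdot(f\circ\gamma)$ is unitary on $A^2$ and takes $A^2(\gamma Y)$ onto $A^2(Y)$, so that
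\[
\Pi_{\gamma Y}(\gamma z,\gamma z)\,|\gamma'(z)|^2=\Pi_Y(z,z).
\]
By (\ref{ex}) and the invariance of the labeled process, $\Theta(\gamma U\times\gamma V)=\Theta(U\times V)$.

The group $SU(1,1)$ is unimodular. Its Haar measure $d\gamma$ can therefore be normalized so that, for every $z$ and $V$, both $\{\gamma:\gamma z\in V\}$ and $\{\gamma:\gamma^{-1}z\in V\}$ have measure $\mu(V)$. By Tonelli's theorem,
\[
\mu(U)\,\Theta(\D\times V)=\int\Theta(\gamma U\times V)\,d\gamma=\int\Theta(U\times\gamma^{-1}V)\,d\gamma=\Theta(U\times\D)\,\mu(V).
\]
Taking $0<\mu(U)<\infty$, we find that $\Theta(\D\times V)=\kappa\mu(V)$. Now integrate (\ref{bessel}) over a relatively compact set $V$ and take the expectation. This gives (\ref{ineq}) for almost all $z$. Both sides of (\ref{ineq}) are continuous, and Proposition \ref{states} follows.

\section{Correlations between Zeros}\label{S:corr}

\subsection{The Conditional Law of the Zeros}\label{SS:main}

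We can now prove the main result of the paper.

\begin{theo}\label{main}
Let $0<L\le1$, let $\psi$ be the $SU(1,1)$ random analytic function (\ref{psi}), and, given $\psi$, let $X$ be the Poisson process with intensity (\ref{X}). Then $A^2(X)\ne\{0\}$ almost surely, and conditionally on $X$ the zeros of $\psi$ form the determinantal process with kernel $\Pi_X$. Moreover,
\begin{equation}\label{mean}
E\,\Pi_X(z,w)=\frac{L}{(1-z\overline w)^2}.
\end{equation}
\end{theo}

{\it Remark.} By Wick's formula, the correlation functions of $X$ are
\begin{equation}\label{perm}
(1-L)^k\,\per\left(\frac1{(1-x_i\overline{x_j})^L}\right)_{i,j=1}^k\ \prod_{i=1}^k(1-|x_i|^2)^{L-2}.
\end{equation}
Thus the zero set can be constructed with no reference to $\psi$: one samples the permanental process (\ref{perm}), and then the determinantal process of $A^2(X)$. In the other direction, $|\psi|$ is determined by the zeros \cite[Theorem 6]{PV}, so that $X$ is a Poisson process given the zeros.

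{\it Proof.} For $L=1$ the set $X$ is empty and the statement is (\ref{PV}). Let $L<1$.

{\it Approximation.} From (\ref{psi}) and the beta integral,
\[
\frac1{c_{m+1}}-\frac1{c_m}=\frac{(1-L)\,m!}{L(L+1)\dots(L+m)}=(1-L)\int_0^1t^m(1-t)^{L-1}\,dt .
\]
Summing over $m$, we obtain that
\begin{equation}\label{levy}
\frac1{c_m}=1+\int_0^1(1-t^m)\,v(t)\,dt,\qquad v(t)=(1-L)(1-t)^{L-2}.
\end{equation}
(Representations of this type for norms between the Hardy and Dirichlet norms go back to Aleman \cite{Al}.) The intensity (\ref{X}) is exactly $|\psi(z)|^2v(|z|^2)\,dA$.

Let $v_k$ be equal to $v$ on $[0,1-1/k]$ and to zero elsewhere, and let $\psi_k=\psi_{v_k}$ be the function (\ref{psiv}), built from the same variables $a_m$ as $\psi$. We have $1\ge c_m(v_k)\to c_m$ as $k\to\infty$. Almost surely $\sum|a_m|r^m<\infty$ for all $r<1$, and therefore
\begin{equation}\label{conv1}
\psi_k\to\psi\quad\mbox{locally uniformly in }\D .
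\end{equation}
Take a Poisson process ${\cal P}$ on $\D\times(0,\infty)$ with intensity $dA\,ds$, independent of the $a_m$, and put
\[
X_k=\{x:\ (x,s)\in{\cal P}\mbox{ for some }s<|\psi_k(x)|^2v_k(|x|^2)\}.
\]
Define $X$ in the same way from $\psi$ and $v$. The pairs $(\psi_k,X_k)$ and $(\psi,X)$ then have the laws in Proposition \ref{finite} and in the theorem, respectively. The process ${\cal P}$ is locally finite, and almost surely it has no point on the graph of $|\psi|^2v(|x|^2)$. By (\ref{conv1}), almost surely, for every $R<1$,
\begin{equation}\label{conv2}
X_k\cap\{|z|\le R\}=X\cap\{|z|\le R\}\equiv X^R\quad\mbox{for all large }k.
\end{equation}
In particular, $P_{X_k}\le P_{X^R}$ for all large $k$. Letting $k\to\infty$ and then $R\uparrow1$, we get that almost surely
\begin{equation}\label{limsup}
\limsup_{k\to\infty}\Pi_{X_k}(z,z)\le\Pi_X(z,z),\qquad z\in\D .
\end{equation}
By Proposition \ref{finite}, the continuous function $E\,\Pi_{X_k}(z,z)$ is the density of zeros of $\psi_k$. Hence (\ref{EK}) gives that
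\begin{equation}\label{means}
\lim_{k\to\infty}E\,\Pi_{X_k}(z,z)=L\,\Pi(z,z).
\end{equation}

{\it The space $A^2(X)$ is not zero.} Let $\Omega_0$ be the event that $A^2(X)=\{0\}$. Fix $r<1$ and put $I_k=\int_{|z|<r}\Pi_{X_k}(z,z)\,dA$. By (\ref{limsup}) and bounded convergence, $I_k\to0$ on $\Omega_0$. Given $X_k$, the mean number of zeros of $\psi_k$ in $\{|z|<r\}$ is $I_k$, so that
\[
\Prob\,\{\psi_k\mbox{ has no zero in }|z|<r\}\ge E(1-I_k)_+ .
\]
If infinitely many $\psi_k$ have no zero in this disk, then by Hurwitz's theorem neither does $\psi$. Fatou's lemma now gives that
\begin{equation}\label{O0}
\Prob\,\Omega_0\le\Prob\,\{\psi\mbox{ has no zero in }|z|<r\}.
\end{equation}
On the event on the right, Jensen's formula reads
\[
\log|a_0|-\frac1{2\pi}\int_0^{2\pi}\log\big|(1-r^2)^{L/2}\psi(re^{i\theta})\big|\,d\theta=\frac L2\log\frac1{1-r^2}.
\]
Each variable $(1-r^2)^{L/2}\psi(re^{i\theta})$ is a standard complex Gaussian. The left side is therefore bounded in $L^1$ by $2E\big|\log|a_0|\big|$, uniformly in $r$. By Markov's inequality, the right side of (\ref{O0}) tends to zero as $r\uparrow1$. Thus $\Prob\,\Omega_0=0$.

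{\it Convergence of the kernels.} Fix $z$ and write
\[
\xi_k=\Pi_{X_k}(z,z),\qquad \xi=\Pi_X(z,z),\qquad \xi^R=\Pi_{X^R}(z,z).
\]
All these variables lie between $0$ and $\Pi(z,z)$. Proposition \ref{states} applies with $\kappa=1-L$, and it gives that $E\xi\le L\,\Pi(z,z)$. We have
\[
E|\xi_k-\xi|=2E(\xi_k-\xi)_+ +(E\xi-E\xi_k).
\]
The first term on the right tends to zero by (\ref{limsup}). The second one tends to $E\xi-L\,\Pi(z,z)\le0$ by (\ref{means}). Consequently,
\begin{equation}\label{L1}
E|\xi_k-\xi|\to0,\qquad E\xi=L\,\Pi(z,z).
\end{equation}
The two sides of (\ref{mean}) are analytic in $z$ and $\overline w$, and by (\ref{L1}) they agree on the diagonal. This proves (\ref{mean}).

To leave the diagonal, fix $R<1$. For all large $k$, both $P_{X^R}-P_{X_k}$ and $P_{X^R}-P_X$ are orthogonal projections, and hence
\[
\|(P_{X_k}-P_X)\pi_z\|\le(\xi^R-\xi_k)^{1/2}+(\xi^R-\xi)^{1/2}\le|\xi-\xi_k|^{1/2}+2(\xi^R-\xi)^{1/2}.
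\]
Since $\xi^R\to\xi$ as $R\uparrow1$, the left side tends to zero in probability. Thus $\Pi_{X_k}(z,w)\to\Pi_X(z,w)$ in probability for every pair $z,w$. By (\ref{had}) and dominated convergence in (\ref{G}),
\begin{equation}\label{Gconv}
E\,\big|G(\Pi_{X_k},\chi)-G(\Pi_X,\chi)\big|\to0
\end{equation}
for every admissible $\chi$.

{\it Passage to the limit.} Let $F$ be a bounded measurable function of a configuration, depending only on its part in some disk $\{|z|\le R\}$, $R<1$. By Proposition \ref{finite},
\[
E\Big(F(X_k)\prod_{\psi_k(\zeta)=0}\big(1-\chi(\zeta)\big)\Big)=E\Big(F(X_k)\,G(\Pi_{X_k},\chi)\Big).
\]
By (\ref{conv2}), $F(X_k)=F(X)$ for all large $k$. By (\ref{conv1}) and Hurwitz's theorem, the product on the left converges almost surely to the same product over the zeros of $\psi$. Together with (\ref{Gconv}), this shows that the identity holds with $\psi$ and $X$ in place of $\psi_k$ and $X_k$. The functions $F$ generate the $\sigma$-field of $X$, and so
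\[
E\Big(\prod_{\psi(\zeta)=0}\big(1-\chi(\zeta)\big)\ \Big|\ X\Big)=G(\Pi_X,\chi)\quad\mbox{almost surely}.
\]
Countably many $\chi$ determine the conditional law. This completes the proof of Theorem \ref{main}.

\subsection{Correlation Functions and the Number of Zeros}\label{SS:corr}

Denote by $Z_L$ the zero set of (\ref{psi}), by $K_n^L$ its correlation functions, and by $N_r$ the number of its points in the disk $\{|z|<r\}$.

\begin{theo}\label{conseq}
Let $0<L\le1$.
\begin{enumerate}
\item For all $n$ and all distinct $z_1,\dots,z_n\in\D$,
\begin{equation}\label{Kn}
K_n^L(\mathbf z)=E\det\Pi_X[\mathbf z]\le\det\Pi[\mathbf z]=K_n^1(\mathbf z).
\end{equation}
\item The processes $Z_L$ and $Z_1$ can be defined on one probability space so that $Z_L\subset Z_1$ almost surely.
\item Given $X$, the number of zeros in any relatively compact Borel set is distributed as a sum of independent Bernoulli variables. In particular,
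\begin{equation}\label{gen}
E(1+s)^{N_r}=E\prod_{j=1}^\infty\big(1+s\lambda_j(X,r)\big),\qquad 0\le\lambda_j(X,r)\le r^{2j},
\end{equation}
where $\lambda_1(X,r)\ge\lambda_2(X,r)\ge\dots$ are the eigenvalues of $\Pi_X$ on this disk.
\end{enumerate}
\end{theo}

{\it Remark.} For $L=1$ we have $\lambda_j=r^{2j}$, and (\ref{gen}) is the product formula of \cite[Theorem 2]{PV}. For the normalized correlation functions $k_n^L(\mathbf z)=K_n^L(\mathbf z)/\prod_jK_1^L(z_j)$, formula (\ref{Kn}) gives the bound $k_n^L\le L^{-n}k_n^1\le L^{-n}$ at all orders and for all positions of the points.

{\it Proof.} Averaging the conditional correlation functions over $X$ gives the first equality in (\ref{Kn}) almost everywhere. Both sides are continuous at distinct points, so it holds at all of them. The inequality is (\ref{had}).

Let $F$ be a bounded measurable increasing function of a configuration. Since $P_X\le I$, fact (iii) and Theorem \ref{main} give that $E(F(Z_L)\,|\,X)\le EF(Z_1)$. Hence $EF(Z_L)\le EF(Z_1)$, and the coupling exists by Strassen's theorem.

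The third statement follows from fact (ii). The eigenvalues of $\Pi$ on $\{|z|<r\}$ are $r^{2j}$, with eigenfunctions $z^{j-1}$, $j\ge1$. The bound on $\lambda_j(X,r)$ then follows from $P_X\le I$ and the minimax principle. This proves Theorem \ref{conseq}.

\medskip
Theorem \ref{main} also accounts for two known features of the ensembles with $L<1$. For $n=2$, formula (\ref{Kn}) can be written as
\begin{equation}\label{two}
K_2^L(z,w)-K_1^L(z)K_1^L(w)=\Cov\big(\Pi_X(z,z),\Pi_X(w,w)\big)-E|\Pi_X(z,w)|^2 .
\end{equation}
The second term is the repulsion of fermions, and the first is an interaction carried by the bosons. The explicit two-point function of \cite{BR}, \cite{PV} satisfies
\[
k_2^L(0,r)-1\sim(1-L)^2(1-r^2)^L,\qquad r\uparrow1 .
\]
The positive correlation at large distances is thus due to the first term in (\ref{two}).

Similarly, a sum of independent Bernoulli variables has variance at most its mean, so that
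\[
E\Var(N_r\,|\,X)\le EN_r=\frac{Lr^2}{1-r^2}.
\]
Buckley \cite{Bu} proved that $(1-r)\Var N_r\to\infty$ when $L\le1/2$. In this range, therefore,
\[
\frac{N_r-E(N_r\,|\,X)}{\sqrt{\Var N_r}}\to0\quad\mbox{in }L^2,\qquad r\uparrow 1.
\]
The anomalous fluctuations of $N_r$, including the non-Gaussian limit laws found by Buckley and Nishry \cite{BN} for $L<1/2$, come entirely from the bosons.

\subsection{Ensembles without Symmetry}\label{SS:other}

We used the symmetry only to identify the limiting kernel. Without it, we still obtain a mixture of determinantal processes. Let $c_m>0$ and $c_0=1$. We say that $1/c_m$ is a Bernstein sequence if
\begin{equation}\label{bern}
\frac1{c_{m+1}}-\frac1{c_m}=\int_{[0,1]}t^m\,d\sigma(t),\qquad m=0,1,2,\dots,
\end{equation}
for some finite measure $\sigma\ge0$. By Hausdorff's theorem, this means that the differences on the left form a completely monotone sequence.

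\begin{theo}\label{general}
Let $1/c_m$ be a Bernstein sequence, and let $Z$ be the zero set of $\sum\sqrt{c_m}\,a_mz^m$ in $\D$. Then there is a probability measure $\nu$ on ${\cal K}$ such that $Z$ is distributed as the determinantal process with a random kernel $Q$ of law $\nu$. Consequently, its correlation functions satisfy
\[
K_n(\mathbf z)=\int_{\cal K}\det Q[\mathbf z]\,d\nu(Q)\le\det\Pi[\mathbf z],
\]
and $Z$ can be coupled with $Z_1$ so that $Z\subset Z_1$ almost surely.
\end{theo}

{\it Remark.} The theorem applies to $c_m=(m+1)^{-s}$ for $0\le s\le1$. The case $s=1$, where $\sigma$ is the unit mass at $t=1$, corresponds to the Dirichlet space. It describes the nonzero zeros of $\sum_{m\ge1}a_mz^m/\sqrt m$, whose real part is the harmonic extension of the Gaussian free field on the circle.

{\it Proof.} Choose bounded functions $s_k\ge0$ on $[0,1]$, each vanishing near $t=1$, such that $s_k(t)\,dt\to d\sigma$ weakly. Put $v_k(t)=s_k(t)/(1-t)$. Then
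\[
\frac1{c_m(v_k)}=1+\int_0^1(1+t+\dots+t^{m-1})\,s_k(t)\,dt\to\frac1{c_m}.
\]
As in (\ref{conv1}), the functions $\psi_{v_k}$ converge locally uniformly to $\sum\sqrt{c_m}\,a_mz^m$, almost surely. Let $\nu_k$ be the law of $\Pi_{X_{v_k}}$. Since ${\cal K}$ is compact, a subsequence of $\nu_k$ converges weakly to a probability measure $\nu$. By Hurwitz's theorem, Proposition \ref{finite}, and the continuity of $G(\cdot,\chi)$, we have along this subsequence
\[
E\prod_{\zeta\in Z}\big(1-\chi(\zeta)\big)=\lim_{k\to\infty}\int_{\cal K}G(Q,\chi)\,d\nu_k(Q)=\int_{\cal K}G(Q,\chi)\,d\nu(Q).
\]
This identifies the law of $Z$. The remaining statements follow as in the proof of Theorem \ref{conseq}, and the proof of Theorem \ref{general} is complete.

\appendix
\section{Appendix. The Case $L>1$}

For $L>1$ the function $v$ in (\ref{levy}) is negative, so that it cannot serve as an intensity. The zeros also have a density larger than $1$, so they cannot be contained in $Z_1$. One might try to make room for them by passing to a weighted Bergman space. For $\alpha>0$, let ${\cal Y}_\alpha$ be the determinantal process of the projection onto the analytic functions in $L^2(\D,(1-|z|^2)^{\alpha-1}dA)$. It is $SU(1,1)$-invariant and has density $\alpha$ (see \cite{K}), and ${\cal Y}_1=Z_1$. The next theorem shows that no choice of $\alpha$ helps.

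\begin{theo}\label{nogo}
Let $L>1$ and $\alpha>0$. Then $Z_L$ is not stochastically dominated by ${\cal Y}_\alpha$. In particular, $Z_L$ is not a mixture of determinantal processes whose kernels are positive contractions of the weighted Bergman space with parameter $\alpha$.
\end{theo}

{\it Proof.} By fact (iii), the second statement follows from the first. We compare the probabilities of having no points in $\{|z|<r\}$.

The kernel of ${\cal Y}_\alpha$ on this disk has eigenfunctions $z^{j-1}$ and eigenvalues $\Prob\,\{\beta_{j,\alpha}\le r^2\}$, $j\ge1$, where $\beta_{j,\alpha}$ has density proportional to $t^{j-1}(1-t)^{\alpha-1}$ on $[0,1]$. Take an integer $p\ge\alpha$ and put $q=r^{2/p}$. The variable $\beta_{j,\alpha}$ is stochastically at least as large as $\beta_{j,p}$. The latter is distributed as a product of independent variables $\beta_{j+i,1}$, $0\le i<p$, and each of these exceeds $q$ with probability $1-q^{j+i}\ge1-q^j$. Therefore
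\begin{align}
-\log\Prob\,\{{\cal Y}_\alpha\mbox{ has no point in }|z|<r\}&\le-p\sum_{j=1}^\infty\log(1-q^j)\nonumber\\
&\le\frac{p\,\pi^2}{6\log(1/q)}\le\frac{p^2\pi^2}{12(1-r)} .\label{holeY}
\end{align}
On the other hand, Buckley, Nishry, Peled, and Sodin \cite[Theorem 1]{BNPS} proved that for $L>1$, as $r\uparrow1$,
\begin{equation}\label{holeZ}
-\log\Prob\,\{N_r=0\}=\frac{(L-1)^2+o(1)}{4(1-r)}\,\log^2\frac1{1-r}.
\end{equation}
If $Z_L$ were dominated by ${\cal Y}_\alpha$, the left side of (\ref{holeZ}) would not exceed the left side of (\ref{holeY}). This fails for $r$ close to $1$, which proves Theorem \ref{nogo}.

\medskip
Thus an $SU(1,1)$ zero set fits inside one of the determinantal processes ${\cal Y}_\alpha$ if and only if $L\le1$. We do not know whether the reverse inclusion $Z_1\subset Z_L$ can be realized for $L>1$, or whether $Z_L$ is stochastically increasing in $L$.

\end{document}
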